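# Transparent supersymmetric defects in periodic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Supersymmetric partners of an arbitrary bounded periodic potential are constructed with infinitely many prescribed bound states in the gaps. Under a square-root summability condition on the levels, the partners of finite order converge uniformly on the line to a transparent, asymptotically periodic potential. If infinitely many gaps are open and the levels are bounded, the condition is also necessary, and the construction yields all such potentials. For a $C^1$ background, at most one additional level per gap makes the defect vanish at both ends. With infinitely many open gaps a nonzero transparent defect is never integrable, although for a smooth background it can belong to every $L^p$, $p>1$.

## 1. Introduction

Supersymmetric quantum mechanics (SUSY QM) provides solvable models of crystals with impurities. Fernández [1], building on [2], described how first and second order transformations put one or two levels into a gap of a periodic potential and leave it asymptotically periodic. Any finite number of levels can be inserted by double commutation [3]. Over finite-gap backgrounds the resulting potentials are known explicitly [4–6]. Their two periodic tails generally differ, and they agree only under an algebraic constraint on the levels [4, 5, 7].

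Infinitely many levels have been treated over the zero background [8], where all integrable reflectionless potentials are classified [9]. For Jacobi matrices there are soliton limits over general backgrounds [10], and in the Szegő class a square-root condition on the eigenvalues gives convergence to a point of the isospectral torus [11, 12]. For an infinite-gap crystal, Firsova [13] showed that a reflectionless impurity with finite second moment has no eigenvalues in distant gaps. By Zheludev's theorem (see [14]) such an impurity has zero integral.

The aim of this paper is to determine which sets of levels can be inserted in an arbitrary periodic potential, and how well the defect can be localized. The main tool is a bound for one SUSY step which is unaffected by the number of levels already present. It gives transformations of infinite order (Theorem 1), for which we prove a converse (Theorem 2). We then show how to make the two tails equal (Theorem 3), and that integrability of the defect is the sharp threshold between finite-gap and infinite-gap crystals (Theorem 4).

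Section 2 recalls the confluent SUSY transformation, and section 3 contains the basic estimate. The infinite order partners are studied in section 4. The last section deals with localization, illustrated by the Lamé and Mathieu potentials.

## 2. Confluent intertwining technique

Let $U$ be real and bounded. Write $H_U=-d^2/dx^2+U$ and $W(f,g)=fg'-f'g$, and let $\|\cdot\|$ be the supremum norm. For $z$ outside the essential spectrum, let $\psi_\pm(x,z)$ be the solutions of $H_U\psi=z\psi$ which are square integrable at $\pm\infty$. The Weyl functions and the diagonal Green function,
$$m_\pm(z,x)=\pm\frac{\psi_\pm'}{\psi_\pm},\qquad G(z,x)=\frac{\psi_+\psi_-}{W(\psi_+,\psi_-)}=\frac{-1}{m_++m_-},\tag{1}$$
are Herglotz functions of $z$, and $m_\pm=-\sqrt{-z}+o(1)$ as $z\to-\infty$.

A *seed* at a real energy $\epsilon$ is a real nonzero multiple $u$ of $\psi_+(\cdot,\epsilon)$. For $c=0$ or $c=1$, a *step* is the transformation
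$$\tau=c+\int_x^\infty u^2,\qquad \tilde U=U-2(\ln\tau)'',\qquad \tilde\psi=\psi-\frac{u\,W(u,\psi)}{(z-\epsilon)\tau}.\tag{2}$$
Direct differentiation shows that $\psi\mapsto\tilde\psi$ maps solutions for $U$ at $z\ne\epsilon$ to solutions for $\tilde U$ and preserves Wronskians. Moreover, $u/\tau$ solves the new equation at $\epsilon$. This is the confluent second order SUSY transformation [15], or double commutation. Exchanging $+\infty$ and $-\infty$ gives a *mirror step*. The spectrum changes as follows [3]:

- If $c=1$ and $\epsilon\notin{\rm Sp}(H_U)$, the eigenvalue $\epsilon$ is added.
- If $c=0$ and $\epsilon\notin{\rm Sp}(H_U)$, the spectrum is unchanged.
- If $c=0$ and $u$ is a normalized eigenfunction, $\epsilon$ is deleted. Since $1+\int_{-\infty}^x(u/\tau)^2=1/\tau$, a mirror step with $c=1$ restores $U$.

If $\psi,\chi$ are seeds at energies other than $\epsilon$, then $W(u,\psi)=(z-\epsilon)\int_x^\infty u\psi$, and differentiation verifies that
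$$\int_x^\infty\tilde\psi\tilde\chi=\int_x^\infty\psi\chi-\frac1\tau\int_x^\infty u\psi\int_x^\infty u\chi .\tag{3}$$
This is one stage of Gaussian elimination. Hence $N$ steps, made with the successive images of seeds $u_1,\dots,u_N$ at distinct energies, produce
$$U-2\,[\ln\det(c+\Gamma)]'',\qquad \Gamma_{ij}(x)=\int_x^\infty u_iu_j,\tag{4}$$
whatever their order.

## 3. Schrödinger equation with periodic and transparent potentials

Let $V$ be real, bounded and $T$-periodic, with spectrum
$$\sigma=[E_0,\infty)\setminus\bigcup_{k\in J}(E_k,E_{k'}),\qquad \gamma_k=E_{k'}-E_k>0 .$$
Thus $J$ labels the open finite gaps. The *bands* are the components of $\sigma$, and $(-\infty,E_0)$ is the lowest gap. On $\Omega=\mathbb C\setminus\sigma$, let $\beta(z)$ be the Floquet multiplier with $|\beta|=e^{-\kappa T}<1$, and let $D=\beta+1/\beta$.

We use these standard facts [16, 17]:

- The edges $E_k,E_{k'}$ lie within $\|V\|$ of $(\pi k/T)^2$.
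- $D=2\cos T\sqrt z+O(|z|^{-1/2}e^{T|{\rm Im}\sqrt z|})$, and $D$ is determined by $\sigma$ and $T$.
- Let $\mathcal C_n$ be the circle $|z|=(\pi(n+\frac12)/T)^2$. As $z\to\infty$ on these circles or on the negative axis, $m_\pm\sim-\sqrt{-z}$, and the Bloch functions are $e^{\mp\sqrt{-z}\,x}(1+o(1))$ on $[0,T]$.

A real potential $U$, bounded or bounded plus integrable, is called *transparent* if its essential spectrum is $\sigma$ and $m_+$ continues analytically from the upper half-plane, through the interior of each band, to $-m_-$. This is the usual absence of reflection, and it does not depend on $x$. The potential $V$ is transparent. The continued function takes values in the upper half-plane, so by Montel's theorem transparency survives uniform limits.

For transparent $U$ one has $G=i/(2\,{\rm Im}\,m_+)$ inside the bands. With $\xi(s)=\pi^{-1}\arg G(s+i0,x)\in[0,1]$, the exponential representation of $G$ (compare [18]) is
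$$G(z,x)=\frac1{2\sqrt{E_0-z}}\exp\Big(\int_{-\infty}^{E_0}\frac{\xi(s)\,ds}{s-z}+\sum_{k\in J}\int_{E_k}^{E_{k'}}\frac{\xi(s)-\frac12}{s-z}\,ds\Big).\tag{5}$$
It has three consequences.

**(a)** For $t\in\sigma$, $G(t+i\delta,x)=O(\delta^{-1/2})$ as $\delta\downarrow0$. Hence $H_U$ has no eigenvalue in $\sigma$.

**(b)** If ${\rm Sp}(H_U)=\sigma$, then $U$ is $T$-periodic. We recall the argument for this known fact. In each finite gap $G(\cdot,0)$ increases, so $\xi$ jumps from 1 to 0 at a single point $\mu_k\in[E_k,E_{k'}]$. These points determine $G$. The measure of $m_++m_-$ is shared equally on $\sigma$. A mass at an interior point $\mu_k$ belongs to just one of $m_\pm$, which we record by $s_k=\pm1$. The data $(\mu_k,s_k)$ therefore determine $m_\pm$, and hence $U$ by the Borg–Marchenko theorem. All such data are realized by $T$-periodic potentials with spectrum $\sigma$ [17].

**(c)** For $t$ inside a band the first integral in (5) is nonpositive. If $d_k(t)$ is the distance from $t$ to the $k$-th gap, then
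$$|G(t,x)|\le M(t):=\frac1{2\sqrt{t-E_0}}\prod_{k\in J}\Big(1+\frac{\gamma_k}{d_k(t)}\Big)^{1/2}.\tag{6}$$
The right side depends on neither $U$ nor $x$. By the location of the edges, the product of all factors except that of the nearest gap is uniformly bounded.

The size of a level will be measured by
$$r(\epsilon)=\sqrt{(\epsilon-E_k)(E_{k'}-\epsilon)}\ \text{ in }(E_k,E_{k'}),\qquad r(\epsilon)=\sqrt{E_0-\epsilon}\ \text{ for }\epsilon<E_0 .$$
All levels will lie above a fixed $E_*$, so $r$ and $\kappa$ are bounded. In this section the constants $C$ depend only on $\sigma$ and $E_*$.

**Lemma 1.** *Let $U$ be bounded and transparent, and let $u$ be a seed at $\epsilon\notin\sigma$. With $w=C\,r(\epsilon)/\sqrt{1+|\epsilon|}$, for all $x$,*
$$u(x)^2\le w\int_x^\infty u^2,\qquad u'(x)^2\le4\|U-\epsilon\|\,w\int_x^\infty u^2.\tag{7}$$

*Proof.* Suppose $u(x)\ne0$. The Herglotz representation of $m_+$ and (6) give
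$$\frac{\int_x^\infty u^2}{u(x)^2}=\partial_zm_+(\epsilon,x)\ge\frac1\pi\int_\sigma\frac{{\rm Im}\,m_+(t,x)}{(t-\epsilon)^2}dt\ge\frac1{2\pi}\int_\sigma\frac{dt}{M(t)(t-\epsilon)^2}.$$
Let $e$ be the edge of the gap nearest to $\epsilon$, and let $d=|\epsilon-e|$. Keep only the interval of $\sigma$ of length $\eta d$ adjacent to $e$. Here $\eta\le1$ is fixed so that this interval never exceeds half a band. On it $|t-\epsilon|\le2d$.

In the $k$-th gap, $M(t)\le C(1+|\epsilon|)^{-1/2}(\gamma_k/|t-e|)^{1/2}$ on this interval. The last integral is then at least $C^{-1}(1+|\epsilon|)^{1/2}(\gamma_kd)^{-1/2}$, and $\gamma_kd\le2r^2$. In the lowest gap, $M(t)\le C|t-e|^{-1/2}$ gives the lower bound $C^{-1}d^{-1/2}$. This proves the first inequality.

That inequality also bounds $u^2$ on all of $[x,\infty)$ by $w\int_x^\infty u^2$. The second one follows from $u''=(U-\epsilon)u$ and Landau's inequality $\|u'\|^2\le4\|u\|\|u''\|$ on that half-line. ∎

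Since $\tilde U-U=4uu'/\tau+2u^4/\tau^2$, we obtain the basic estimate
$$|\tilde U(x)-U(x)|\le C(1+\|U\|)\,r(\epsilon)\,\frac{\int_x^\infty u^2}{\tau(x)}\le C(1+\|U\|)\,r(\epsilon).\tag{8}$$
By (7), the coefficients of the map $\psi\mapsto\tilde\psi$ are bounded in $x$, so it sends $\psi_\pm$ to the corresponding solutions for $\tilde U$. Thus $m_+$ and $-m_-$ undergo the same Möbius transformation, rational in $z$, and *steps preserve transparency*. The same statements hold for mirror steps.

Finally, let $\theta$ be the angle in $L^2(0,\infty)$ between seeds $u,v$ at $\epsilon\ne\epsilon'$. From $\int_0^\infty uv=W(u,v)(0)/(\epsilon'-\epsilon)$ and (7),
$$\cos^2\theta\le C(1+\|U\|)\frac{1+|\epsilon|+|\epsilon'|}{(\epsilon-\epsilon')^2}\,r(\epsilon)r(\epsilon').\tag{9}$$
By (3), a step with seed $u$ multiplies $\int_0^\infty v^2$ by a number in $[\sin^2\theta,1]$, which equals $\sin^2\theta$ when $c=0$.

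## 4. Supersymmetric partners with infinitely many bound states

A finite or infinite set of distinct real levels $\epsilon_j\notin\sigma$ is *admissible* if
$$\sum_jr_j<\infty,\qquad r_j=r(\epsilon_j).\tag{10}$$
The levels may accumulate at any band edges and may tend to $+\infty$. We call $U$ *asymptotically periodic* if $U-P^\pm\to0$ at $\pm\infty$ for some $T$-periodic $P^\pm$ with spectrum $\sigma$.

The seeds $u_j$ of $V$ are its decaying Bloch functions at $\epsilon_j$. Let $V_N$ and $\hat V_N$ be given by (4) with $U=V$, for $c=1$ and $c=0$ respectively.

**Theorem 1.** *For admissible levels and arbitrarily normalized seeds:*

- *$V_N$ and $\hat V_N$ converge uniformly on $\mathbb R$ to potentials $\tilde V$ and $\hat V$. The errors are at most $C'\sum_{j>N}r_j$, with $C'$ independent of the normalizations.*
- *$\tilde V$ is transparent, and its bound state energies are exactly the $\epsilon_j$.*
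- *$\hat V$ is $T$-periodic with spectrum $\sigma$. Moreover, $\tilde V-V\to0$ at $+\infty$ and $\tilde V-\hat V\to0$ at $-\infty$.*

*Proof.* Every $V_N$ is transparent, so (8) gives $1+\|V_N\|\le(1+\|V\|)\prod_j(1+Cr_j)$. Applying (8) again, $\|V_N-V_{N-1}\|\le C'r_N$. The same holds for $\hat V_N$, which proves the first assertion.

The spectrum for $V_N$ is $\sigma\cup\{\epsilon_1,\dots,\epsilon_N\}$, and that for $\hat V_N$ is $\sigma$. Uniform convergence of potentials implies convergence of spectra in the Hausdorff distance. Since $r_j\to0$, the set $\sigma\cup\{\epsilon_j\}$ is closed and the $\epsilon_j$ are its isolated points. They are therefore eigenvalues for $\tilde V$. This potential is transparent, being a uniform limit, and (a) excludes other eigenvalues.

The matrix $\Gamma$ is positive definite, and $\Gamma(x+T)=B\Gamma(x)B$ with $B={\rm diag}\,\beta(\epsilon_j)$. Thus $\hat V_N$ is periodic. Also, $\Gamma$ decays exponentially at $+\infty$ and $\Gamma^{-1}$ at $-\infty$, each with two derivatives. Since
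$$V_N=V-2[\ln\det(1+\Gamma)]''=\hat V_N-2[\ln\det(1+\Gamma^{-1})]'',\tag{11}$$
the asymptotics hold for each $N$. They pass to the uniform limit. ∎

**Theorem 2.** *Let $U$ be bounded and transparent, with eigenvalues $\epsilon_j$.*

- *If the $\epsilon_j$ are admissible, then $U$ arises by Theorem 1 from a $T$-periodic potential with spectrum $\sigma$.*
- *Suppose that $U$ is asymptotically periodic, that the $\epsilon_j$ are bounded, and that they accumulate at neither edge of some finite band $K$. Then they are admissible.*

*In particular, if $J$ is infinite, a bounded set is the set of bound state energies of a bounded, transparent, asymptotically periodic potential if and only if it is admissible.*

*Proof of the first part.* Delete $\epsilon_1,\dots,\epsilon_n$ from $U$ by mirror steps, obtaining $U^{(n)}$. As in Theorem 1, these converge uniformly to a transparent $P$ with spectrum $\sigma$, which is periodic by (b).

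Undoing the deletions expresses $U$ by (4), with $c=1$, base $U^{(n)}$ and certain seeds $u_1^{(n)},\dots,u_n^{(n)}$. Here $u_j^{(n-1)}$ is the image of $u_j^{(n)}$ under the step with seed $u_n^{(n)}$. If the set of levels is finite, we are done.

Otherwise, fix $j$. By (9), the ratio of the $L^2(0,\infty)$ norms of $u_j^{(n-1)}$ and $u_j^{(n)}$ is $1-O(r_n)$, so these norms have a finite nonzero limit. At an energy in the resolvent set, a normalized seed depends continuously on the potential, up to sign, in $L^2(0,\infty)$ and locally in $C^1$. Indeed, on $x>0$ it is the resolvent applied to a function supported in $x<0$. After adjusting signs, $u_j^{(n)}$ therefore converges to a seed $u_j$ of $P$.

By (8) and the independence of order, the potential built from $U^{(n)}$ with only the first $N$ seeds is within $C'\sum_{j>N}r_j$ of $U$. As $n\to\infty$, this bound passes to the $N$-th partner of $P$. Now let $N\to\infty$.

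*Proof of the second part.* We construct a bounded analytic function on $\Omega$, not identically zero, which vanishes at every $\epsilon_j$.

Choose an ellipse $\ell$ with foci at the edges of $K$, with no other spectrum of $H_U$ on or inside it. Let it avoid the zeros of the functions $G(\cdot,0)$ of $P^\pm$. Put
$$X_n=\frac{\psi_+(-nT)\,\psi_-(nT)}{\psi_-(-nT)\,\psi_+(nT)},\qquad S_n=\beta^{4n}X_n .$$
The Weyl functions of $U$ at $\pm nT$ converge to those of $P^\pm$ at $0$, uniformly on $\ell$. For nonreal $z$ this follows from the convergence of the translated potentials. Near the real points of $\ell$, apply Vitali's theorem to $G$ and $m_+G$, which are bounded there uniformly in $x$. Hence $X_{n+1}/X_n\to\beta^{-4}$ on $\ell$. Consequently $X_n\to\infty$ on $\ell$, and the winding number of $S_n$ along $\ell$ is eventually constant.

The Joukowski map turns the region between $K$ and $\ell$ into an annulus, and $S_n$ is meromorphic on its closure. To see this at an edge $e$ of $K$, use the local variable $\sqrt{\pm(z-e)}$ which is real on the gap. In it, $m_+$ and $-m_-$ form, up to sign, one local Herglotz function with an isolated singularity, which is at most a pole.

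Transparency gives $|S_n|=1$ on $K$. The zeros and poles of $S_n$ are zeros of $G(\cdot,\pm nT)$. Each of these two functions is monotone on either side of $K$, so the total multiplicity is at most four. The winding numbers of $S_n$ on the circles of the annulus are thus uniformly bounded. By Jensen's formula, so is the mean of $\ln|S_n|$ on the outer circle. In particular, $\max_\ell|S_n|$ stays away from zero.

Let $f_n(z)$ be the value at $nT$ of the solution with Cauchy data $(0,1)$ at $-nT$. It is entire, and (1) gives
$$f_n^2=G(z,nT)\,G(z,-nT)\,(X_n-2+X_n^{-1}).\tag{12}$$
Consider $h_n=(1-\beta^2)\beta^{2n}f_n$. On $\sigma$, (6) gives $|h_n|\le2M\sqrt{4-D^2}\le C$. Indeed, if $d$ is the distance to the nearest edge, then $M\le C\max(1,d^{-1/2})$ and $4-D^2\le C\min(1,d)$. For fixed $n$, $h_n$ tends to zero on the circles $\mathcal C_m$. The maximum principle gives $|h_n|\le C$ on $\Omega$.

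A subsequence converges to a bounded analytic function $h$. By (12), $h_n^2/S_n$ has a limit without zeros on $\ell$, so $h\not\equiv0$. The zeros of $f_n$ are the Dirichlet eigenvalues on $[-nT,nT]$. Truncating the eigenfunctions shows that they approach each $\epsilon_j$, so $h(\epsilon_j)=0$.

The Blaschke condition in the local variable at an edge $e$ now gives $\sum|\epsilon_j-e|^{1/2}<\infty$ for the levels near $e$. Only finitely many edges are involved, and (10) follows. ∎

## 5. Localized periodicity defects

In general $\hat V\ne V$, so $\tilde V$ joins two different crystals. We call the defect $\tilde V-V$ *localized* if it tends to zero at both ends, that is, if $\hat V=V$.

Assume for now that $V$ is continuous and $\sum\gamma_k<\infty$, as holds for every $V\in C^1$ [17]. For $k\in J$, let $\omega_k(z)$ be the harmonic measure of $\sigma\cap[E_0,E_k]$ in $\Omega$. Regard $\omega=(\omega_k)$ as a point of the torus $(\mathbb R/\mathbb Z)^J$. It vanishes at the band edges. Let $g$ be the Green function of $\Omega$.

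By the location of the edges, $\sigma\cup\{\infty\}$ is homogeneous in Carleson's sense. The following published results therefore apply.

**(A)** [19] For $z_*<E_0$, the maxima of $g(\cdot,z_*)$ over the finite gaps are summable. By the maximum principle, the same holds for each $\omega_k$. The set $\mathcal T$ of continuous bounded transparent potentials with spectrum $\sigma$ is mapped homeomorphically onto $(\mathbb R/\mathbb Z)^J$ by
$$A_k(P)=\frac12\sum_{l\in J}s_l\,[\omega_k(\mu_l)-\omega_k(E_l)]\pmod 1 .$$
The topology is that of locally uniform convergence, which by (b) is uniform convergence.

**(B)** [20, 21] Fix a gap. Consider sets $S$ with no point in it and at most one point in each other gap, including the lowest. Such a set is determined by $\sum_{\lambda\in S}\omega(\lambda)$. In the language of [21], once a point of the fixed gap is sent to infinity, the Blaschke product of $S$ is the unique dual Widom maximizer for its character.

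**Lemma 2.** *A step with $c=0$ at $\epsilon$ maps $P\in\mathcal T$ to $\tilde P\in\mathcal T$ with $A(\tilde P)=A(P)-\omega(\epsilon)$.*

*Proof.* That $\tilde P\in\mathcal T$ follows from sections 2 and 3. Let $F=F_+/F_-$, where
$$F_\pm(z)=\frac{\tilde\psi_\pm(0,z)}{\psi_\pm(0,z)}=1-\frac{u(0)[\pm u(0)m_\pm(z,0)-u'(0)]}{(z-\epsilon)\tau(0)} .$$
Then $F$ is meromorphic in $\Omega$, $|F|=1$ on $\sigma$, and $F\to1$ on the circles $\mathcal C_n$.

At $z=\epsilon$ the solution $\tilde\psi_-$ has a simple pole, while $\tilde\psi_+$ vanishes identically in $x$. This zero is simple, because Wronskians are preserved. The divisor of $F$ in $\Omega$ is therefore
$$\sum_\lambda n_\lambda[\lambda]=2[\epsilon]+\sum_l\tilde s_l[\tilde\mu_l]-\sum_ls_l[\mu_l],$$
with points at the edges omitted. The Poisson–Jensen formula inside $\mathcal C_n$, together with (A), gives $-\ln|F|=\sum n_\lambda g(\cdot,\lambda)$ in the limit.

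Since $F$ is single valued, taking the flux around $\sigma\cap[E_0,E_k]$ yields $\sum n_\lambda\omega_k(\lambda)\in\mathbb Z$. Hence $A_k(\tilde P)-A_k(P)+\omega_k(\epsilon)$ equals $0$ or $\frac12$ modulo 1. It is continuous in $\epsilon$, and by (8) it tends to $0$ as $\epsilon$ approaches an edge. It therefore vanishes. ∎

**Theorem 3.** *Let $V$ be continuous with $\sum\gamma_k<\infty$.*

- *The defect of Theorem 1 is localized if and only if*
$$\sum_j\omega_k(\epsilon_j)\equiv0\pmod 1\quad\text{for every }k\in J.\tag{13}$$
- *Every admissible set can be enlarged, by at most one level in each gap, to an admissible set satisfying (13).*
- *If the original set is finite, normalize the seeds of the enlarged set by $\int_0^\infty u_j^2=1$. Then*
$$|\tilde V(x)-V(x)|\le C'\sum_jr_je^{-2\kappa(\epsilon_j)|x|}.\tag{14}$$
*The defect decays exponentially if $J$ is finite. It belongs to $L^p$ for all $p>1$ if $V\in C^\infty$.*

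*Proof.* Lemma 2 and the continuity of $A$ give $A(\hat V)=A(V)-\sum_j\omega(\epsilon_j)$, with convergence in the torus. The first assertion follows because $A$ is injective.

For the second we use Widom's device of correcting a character with one point per gap [22]. Make each closed finite gap into a circle by identifying its ends. By (A), the map $\Phi(\lambda)=\sum_l\omega(\lambda_l)$ is continuous on the product of these circles. When $\lambda_l$ crosses its gap, $\omega_k(\lambda_l)$ changes by $-\delta_{kl}$. The map from the first $n$ circles to the first $n$ coordinates thus has degree $\pm1$ and is onto. By compactness, $\Phi$ is onto.

The new levels must differ from the prescribed ones. For each $t\in(E_0-1,E_0)$ choose $\lambda(t)$ with
$$\Phi(\lambda(t))=-\omega(t)-\sum_j\omega(\epsilon_j).$$
If $\lambda_m(t)=\lambda_m(t')$, then (B), applied with the $m$-th gap fixed, gives $t=t'$. So there are only countably many $t$ for which $t$ or some $\lambda_m(t)$ equals some $\epsilon_j$. Choose any other $t$. Add it to the set, together with those $\lambda_l(t)$ which are not edges. The enlarged set satisfies (13), and it is admissible since $r(\lambda_l)\le\gamma_l$.

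We turn to (14), writing $\kappa_j=\kappa(\epsilon_j)$. For $x\ge0$ we have $\Gamma_{jj}(x)\le Ce^{-2\kappa_jx}$, and by (3) earlier steps only decrease $\int_x^\infty u_j^2$. Summing the first inequality of (8), with $\tau\ge1$, proves (14) there.

For $x\le0$, let $v=\Gamma^{-1}(u_1,\dots,u_N)^{\sf T}$, so that $\Gamma^{-1}=\int_{-\infty}^xvv^{\sf T}$. Let $\hat u_j$ be the image of $u_j$ under the other $N-1$ steps with $c=0$. Eliminating the index $j$ last gives
$$v_j=\frac{\hat u_j}{\int_x^\infty\hat u_j^2},\qquad(\Gamma^{-1})_{jj}=\frac1{\int_x^\infty\hat u_j^2}.$$
Thus $v_j$ is a Bloch function of $\hat V_N$ decaying at $-\infty$, and (11) represents $V_N$ by mirror steps applied to $\hat V_N$. The preceding argument yields
$$|V_N(x)-\hat V_N(x)|\le C'\sum_{j\le N}r_j\,(\Gamma^{-1})_{jj}(0)\,e^{-2\kappa_j|x|}.$$

Here $1/(\Gamma^{-1})_{jj}(0)=\prod_{i\ne j}\sin^2\theta_{ij}$, where $\theta_{ij}$ is the angle between the seeds at $\epsilon_i,\epsilon_j$ of some member of $\mathcal T$. For levels in different gaps, (9) gives $\cos^2\theta_{ij}\le Cr_ir_j$. All but finitely many pairs lie in different gaps and satisfy $Cr_ir_j\le\frac12$. For each remaining pair, $\sin^2\theta_{ij}$ is positive and continuous on the compact set $\mathcal T$. The products are therefore bounded below, uniformly in $j$ and $N$. Letting $N\to\infty$ and using $\hat V=V$ proves (14).

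If $J$ is finite, so is the sum in (14). In general, Cauchy's estimates applied to the asymptotics of $D$ give $|D|''\le-1/(Ck^2)$ on the $k$-th gap for large $k$. Since $|D|-2$ vanishes at both edges, $2\cosh\kappa T-2\ge r^2/(Ck^2)$, and so $\kappa\ge r/(Ck)$. The $L^p$ norm of the corresponding term of (14) is
$$r(p\kappa)^{-1/p}\le Ck^{1/p}\gamma_k^{1-1/p}.$$
For smooth $V$ the $\gamma_k$ decrease faster than every power of $k$ [17], so these norms are summable for $p>1$. ∎

The exponent $p=1$ cannot be reached by any construction. The next result needs only that $V$ be bounded.

**Theorem 4.** *If $J$ is infinite, $q\in L^1(\mathbb R)$ is real and $V+q$ is transparent, then $q=0$.*

*Proof.* Let $\phi_\pm$ be the Bloch functions of $V$, with $\phi_-=\bar\phi_+$ on the bands. Put
$$W_0=W(\phi_+,\phi_-),\qquad N_\pm=\sup_x|\phi_\pm|e^{\pm\kappa x},\qquad\Lambda=N_+N_-/|W_0| .$$
The Jost solution of $V+q$ is defined by
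$$\psi_+(x)=\phi_+(x)+\frac1{W_0}\int_x^\infty[\phi_+(x)\phi_-(y)-\phi_-(x)\phi_+(y)]\,q(y)\psi_+(y)\,dy .$$
Iteration gives
$$|\psi_+-\phi_+|\le N_+e^{-\kappa x}\Big[\exp\Big(2\Lambda\int_x^\infty|q|\Big)-1\Big],\tag{15}$$
and $\psi_-$ is treated in the same way. The function
$$a(z)=\frac{W(\psi_+,\psi_-)}{W_0}=1+\frac1{W_0}\int q\phi_-\psi_+$$
is analytic in $\Omega$, continuous up to the interior of the bands, and vanishes exactly at the eigenvalues. On the bands, $\psi_+=a\phi_++b\phi_-+o(1)$ at $-\infty$, where $b=-W_0^{-1}\int q\phi_+\psi_+$ and $|a|^2=1+|b|^2$. Transparency makes $\psi_+$ proportional to $\bar\psi_-$. Hence $b=0$ and $|a|=1$.

*First, $\int q=0$.* For large $t$ in a band, let $\nu=\sqrt t$ and $\rho=(i\nu-m_+)/(i\nu+m_+)$, where $m_+=m_+(t+i0,0)$ belongs to $V$. At the edge $E_{k'}$ of an open gap, $m_+$ becomes real or infinite, so $|\rho|\to1$. At $t=(\pi(k+\frac12)/T)^2$ we have $\rho=o(1)$ as $k\to\infty$. Since $J$ is infinite, there are energies $t\to\infty$ with $|\rho|=\frac12$.

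At these energies give $\phi_+$ the Cauchy data $(1+\rho,\,i\nu(1-\rho))$ at $0$. Then $|W_0|=3\nu/2$, and on compact sets
$$\phi_+=e^{i\nu x}+\rho e^{-i\nu x}+O(1/\nu).$$
As $|\phi_+|$ is periodic, it is uniformly bounded, and $\Lambda=O(1/\nu)$. From $b=0$ and (15), $\int q\phi_+^2=O(1/\nu)$. Dominated convergence and the Riemann–Lebesgue lemma give $\int q\phi_+^2=2\rho\int q+o(1)$. Thus $\int q=0$.

*Second, $|a|\le1$ in $\Omega$.* Near an edge $e$, normalize $\phi_\pm$ to have unit Cauchy data at $0$. Then $\Lambda$ and $1/|W_0|$ are $O(|z-e|^{-1/2})$. Estimate $\psi_\pm$ and $\psi_\pm'$ at $\pm L$ by (15) and the differentiated integral equation. The transfer matrix over $[-L,L]$ is bounded for $z$ near $e$, so
$$|a(z)|\le C_L|z-e|^{-1/2}\exp\Big(C|z-e|^{-1/2}\int_{|x|>L}|q|\Big).$$
Since $L$ is arbitrary, $\ln^+|a|=o(|z-e|^{-1/2})$. The Phragmén–Lindelöf principle in the half-plane variable $(z-e)^{-1/2}$ shows that $a$ is bounded near $e$. On the circles $\mathcal C_n$ we have $\Lambda\to0$, so $a\to1$. The maximum principle now gives $|a|\le1$.

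*Third, there are no eigenvalues.* The function $-\ln|a|$ is nonnegative and superharmonic in the half-plane ${\rm Re}\,\zeta>0$, where $\zeta=\sqrt{E_0-z}$. Unless it vanishes identically, comparison with a Green function bounds it below by a positive multiple of $1/\zeta$ for large real $\zeta$. However, (15) gives
$$a=1+\frac{\int q+o(1)}{2\zeta}=1+o(1/\zeta).$$
Hence $|a|\equiv1$, and the spectrum for $V+q$ is $\sigma$. By (b), $V+q$ is $T$-periodic. Then $q$ is periodic and integrable, so $q=0$. ∎

Theorems 3 and 4 show that *a continuous periodic potential admits a nonzero integrable transparent defect if and only if it has finitely many open gaps*. Two examples illustrate the alternatives.

- The Lamé potential $2m\,{\rm sn}^2(x|m)$ has edges $m,1,1+m$. Let $\mathbf K$ be the quarter period and $0<y<\mathbf K$. Then $\omega_1=y/\mathbf K$ both at $\epsilon=1+m-{\rm sn}^{-2}y$ and at $\epsilon=1+m\,{\rm cn}^2y$, and (13) reduces to the elliptic constraint of [4]. One level $\epsilon_1<m$ and one level $\epsilon_2\in(1,1+m)$ give an exponentially localized defect exactly when $(1-\epsilon_1)(\epsilon_2-1)=m(1-m)$.

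- A nonconstant Mathieu potential has all its gaps open [16]. None of its partners $V_N$, $N\ge1$, has a localized defect, since by (11) that defect would be integrable. Nevertheless, any finite set of gap energies occurs among the bound states of an infinite order partner whose defect is localized, transparent and in every $L^p$, $p>1$.
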